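# Critical self-similar Markov trees as scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin, Curien and Riera proved invariance principles for Galton–Watson trees with integer types when the cumulant of the limiting self-similar Markov tree takes negative values. We extend their three theorems to the critical case, where the cumulant has a double root, and we allow slowly varying corrections. One superharmonic function is enough, and it need not be strictly superharmonic. As an application, the peeling trees of critical $O(2)$ loop-decorated quadrangulations, with their volume measure, converge to the Aïdékon–Da Silva tree.

## Introduction

Haas and Miermont [HM] showed that Markov branching trees converge after rescaling to fragmentation trees. Bertoin, Curien and Riera [BCR] extended this to Galton–Watson trees whose integer types may increase along branches. The limits are the **self-similar Markov trees**, a family of decorated real trees governed by a convex function $\kappa$, the **cumulant**. Their theorems require $\inf\kappa<0$.

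The **critical** trees, for which $\kappa$ touches zero at a single point $\omega$, were constructed by Curien, Hu and Qian [CHQ]. Our purpose is to obtain them as scaling limits. The argument of [BCR] uses two superharmonic functions growing like different powers of the type. At criticality no such pair exists (Remark 1.8). We show that one function suffices.

**Informal Result** (Critical invariance principle). *Suppose that the evolution along one lineage has a critical scaling limit. Suppose also that the mean matrix has a positive superharmonic function that is regularly varying with index $\omega$, and that no finite set of types acts as a trap. Then the rescaled decorated trees converge to the critical self-similar Markov tree, together with their weighted length measures. Their mass measures converge to the harmonic measure if and only if the total masses converge in law to its total mass.*

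In the non-lattice case, regular variation is automatic for a non-decreasing superharmonic function. Our general statements also contain Theorems 6.5, 6.7 and 6.9 of [BCR]. Their application to the $O(\mathrm n)$ model had to exclude $\mathrm n=2$ [BCR, Remark 8.13], and we treat that case.

**Informal Result** (The $O(2)$ model). *The peeling trees of non-generic critical rigid $O(2)$ quadrangulations, decorated by perimeters and measured by volume, converge to the tree coded by a Brownian excursion in the half-plane.*

The proof rests on an estimate for the Markov chain obtained by tilting the mean matrix with the superharmonic function. From type $j$, this chain is killed or climbs above $\ell$, without returning, with probability at least of order $(j/\ell)^{\varepsilon}$. It therefore spends little time at any given scale, and this bounds the height of the whole tree.

### Relation to previous works

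Besides [HM] and [BCR], subcritical limits with growth were obtained in [BBCK] and [Da]. The construction in [CHQ] concerns the continuous trees and relies on a theorem of Aïdékon, Hu and Shi [AHS] on branching random walks; see also [SB]. To our knowledge, no invariance principle with a critical limit was known.

For the $O(2)$ model, the partition functions were estimated in [ADH] and [Ka]. The limiting tree comes from Aïdékon and Da Silva [AD], who suggested the link with this model. The convergence of the total volume is due to Aïdékon, Da Silva and Hu [ADH], and we use it as an input.

## 1. Galton–Watson processes and their scaling limits

### 1.1 Discrete and continuous trees

We follow [BCR, Chapters 1, 2 and 6]. Consider a Galton–Watson process with types in $\mathbb N$, finite progenies and mean matrix $\mathbf m$, which dies out almost surely. We write $\mathbb P_n,\mathbb E_n$ when it starts from one particle of type $n$.

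Drawing each particle as a unit segment labelled by its type gives a decorated tree $(T_{\rm GW},d,g_{\rm GW})$. For a weight $\varpi:\mathbb N\to\mathbb R_+$, the measure $\lambda^\varpi$ spreads mass $\varpi(j)$ on each segment of type $j$. A function $\phi$ is **superharmonic** if $\mathbf m\phi\le\phi$.

A selection rule declares at most one child in each progeny **legitimate**. Maximal legitimate lineages are called **individuals**. An individual $u$ has an initial type $\chi(u)$ and a decoration-reproduction process $(f,\eta)$. The function $f:[0,z]\to\mathbb R_+$ lists the types along the lineage. The point measure $\eta$ has an atom $(t,j)$ for each illegitimate child of type $j$ born at age $t$.

In the continuum, fix a characteristic quadruplet $(\sigma^2,\mathrm a,\boldsymbol\Lambda;\alpha)$ with $\alpha>0$, Laplace exponent $\psi$ and cumulant $\kappa$. Let $(X,\eta)$ be its decoration-reproduction process started from $1$, assumed to have a finite lifetime. Let $\mathbb P$ be the law of the associated family $(f_u,\eta_u)_{u\in\mathbb U}$ indexed by the Ulam tree.

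We glue the segment of each individual $u$ on that of its parent, at the point $\rho(u)$ given by its birth age $t_u$. Let $T$ be the completion of the resulting tree. The decoration $g$ is given by the upper semi-continuous versions of the $f_u$, with the supremum taken at glued points, and it vanishes at the added points. Compactness of $\mathtt T=(T,g)$ is not assumed. Trees are compared in the Polish spaces $\mathbb T$ and $\mathbb T_m$ of [BCR], which use the Gromov–Hausdorff and Gromov–Hausdorff–Prokhorov distances between hypographs.

By [BCR, Lemma 2.8],
$$\mathcal M(\gamma):=\mathbb E\sum_{i\ge1}\chi(i)^\gamma=1-\frac{\kappa(\gamma)}{\psi(\gamma)}\qquad\text{whenever }\psi(\gamma)<0 .$$
When $\mathcal M(\gamma)\le1$, let $S$ be the random walk started from $0$, with cemetery $\dagger$, whose steps satisfy
$$E[F(S_1);S_1\ne\dagger]=\mathbb E\sum_i\chi(i)^\gamma F(\log\chi(i)).$$

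**Definition 1.1.** An exponent $\gamma>0$ is **admissible** if $\mathcal M(\gamma)\le 1$ and $S$ is almost surely either killed or unbounded above. The quadruplet is **critical** at $\omega>0$ if $\kappa$ is finite and non-constant near $\omega$, $\kappa(\omega)=\kappa'(\omega)=0$, and $\psi(\omega)<0$.

The last inequality only says that individuals reproduce. Every $\gamma$ with $\kappa(\gamma)<0$ is admissible. In the critical case, $\mathcal M(\omega)=1$ and $\mathcal M'(\omega)=0$. The walk $S$ is then centred and non-degenerate, so $\omega$ is admissible.

### 1.2 Three invariance principles

Fix a positive sequence $(b_n)$ that is regularly varying with index $\alpha$. Rescaling at scale $n$ means dividing lengths by $b_n$ and types by $n$. We write $\mathtt T_n=(T_n,g_n)$ for the rescaled tree under $\mathbb P_n$. The first assumption is [BCR, Assumption 6.3], with $b_n$ in place of $n^\alpha$.

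**Assumption 1.2** (Scaling limit of one lineage). Under $\mathbb P_n$, the rescaled process $(f,\eta)$ of the ancestor converges in law to $(X,\eta)$. We use Skorokhod's topology for functions with a finite lifetime, and the vague topology on $\mathbb R_+\times(0,\infty)$.

A positive sequence **has exponent** $\gamma$ if its ratio to some regularly varying sequence of index $\gamma$ is bounded away from $0$ and $\infty$.

**Assumption 1.3** (Superharmonic function). There are an admissible $\gamma$ and a positive superharmonic $\phi$ with exponent $\gamma$ such that the following hold.

1. *No trap.* From every type, one can reach with positive probability either arbitrarily large types or a type $j$ with $\mathbf m\phi(j)<\phi(j)$.
2. One of these two conditions is satisfied:
   - **(a)** $\phi$ is regularly varying, and $\limsup_n\phi(n)^{-1}\mathbb E_n\sum_i\phi(\chi(i))\le\mathcal M(\gamma)$.
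   - **(b)** $\mathbf m\phi(n)\le(1-c/b_n)\phi(n)$ for some $c>0$ and all large $n$, and there is a positive superharmonic $\phi_1$ with exponent $\gamma_1\in(0,\gamma)$.

The hypotheses of [BCR, Theorem 6.5] give case (b), with $\gamma=\gamma_0$ and $b_n=n^\alpha$. Case (a) is the new one. Both assumptions are in force in the next three statements.

**Theorem 1.4** (Without measures). *Almost surely, $T$ is compact and $g$ is upper semi-continuous. Moreover $\mathtt T_n\to\mathtt T$ in law in $\mathbb T$.*

**Theorem 1.5** (With a weighted length measure). *Let $\varpi$ be regularly varying with index $\theta-\alpha$, where $\theta>\gamma$. Let $\lambda^\theta$ be the measure with density $g^{\theta-\alpha}$ with respect to length on $T$. Then $\lambda^\theta$ is almost surely finite, and*
$$\Big(\mathtt T_n,\frac{\lambda^\varpi}{b_n\varpi(n)}\Big)\longrightarrow(\mathtt T,\lambda^\theta)\qquad\text{in law in }\mathbb T_m .$$

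For the third theorem, let $W$ be a finite nonnegative measurable function of $(f_u,\eta_u)_{u\in\mathbb U}$. Let $W_u$ be the same function of the subfamily descending from $u$, rescaled to have initial type $1$. We call $W$ a **harmonic mass** with exponent $\theta>0$ if the variables $m_u=\chi(u)^\theta W_u$ satisfy $m_u=\sum_im_{ui}$ almost surely. The associated **harmonic measure** is
$$\mu=\lim_{k\to\infty}\sum_{|u|=k}m_u\delta_{\rho(u)} .$$
The limit exists as in [BCR, Proposition 1.10], because the heights of the subtrees at generation $k$ tend to $0$ uniformly (Section 3.1). The examples are the limit of the intrinsic martingale in [BCR] and that of the derivative martingale in [CHQ].

**Theorem 1.6** (With the harmonic measure). *Let $W$ be a harmonic mass with exponent $\theta$, let $\varpi$ be any weight, and let $(a_n)$ be positive and regularly varying with index $\theta$. Then $(\mathtt T_n,\lambda^\varpi/a_n)\to(\mathtt T,\mu)$ in law in $\mathbb T_m$ if and only if $\lambda^\varpi(T_{\rm GW})/a_n$ under $\mathbb P_n$ converges in law to $W$.*

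The hypotheses of [BCR, Theorem 6.9] imply this convergence of the total mass, by their Proposition 6.20. Theorem 1.6 needs no uniform integrability, which fails for the $O(2)$ model.

At criticality, Assumption 1.3 takes a simple form.

**Corollary 1.7** (The critical case). *Let the quadruplet be critical at $\omega$, and let Assumption 1.2 hold. Suppose that there is a positive superharmonic $\phi$ with no trap, and that either*

- *$\phi$ is regularly varying with index $\omega$, or*
- *$\phi$ is non-decreasing and $S$ is non-lattice.*

*Then Theorems 1.4, 1.5 and 1.6 hold with $\gamma=\omega$.*

One may take for $\phi$ a mean mass $l(n)=\mathbb E_n[\lambda^\varpi(T_{\rm GW})]$, if it is finite and positive. Since $l=\mathbf ml+\varpi$, it is superharmonic and has no trap. Corollary 1.7 is proved in Section 2.3.

**Remark 1.8.** Let $\phi$ be superharmonic with exponent $\gamma$, and let Assumption 1.2 hold. Fatou's lemma applied to $\mathbb E_n\sum_{|u|=k}\phi(\chi(u))\le\phi(n)$ shows that $\mathcal M(\gamma)^k$ is bounded in $k$, so $\mathcal M(\gamma)\le1$. In the critical case this forces $\gamma=\omega$. Hence [BCR, Assumption 6.4] never holds there.

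## 2. Uniform controls along a spine

Our goal here is to bound the height of the tree and the contribution of small types. Assumptions 1.2 and 1.3 are in force until Section 2.3. Sequences are extended to real arguments by taking integer parts, and $c,C$ denote positive constants that may change from line to line.

We use Potter's bounds [BGT, Theorem 1.5.6] freely. If $\varphi$ has exponent $\beta$ and $\varepsilon>0$, they state that
$$c(\ell/j)^{\beta-\varepsilon}\le\varphi(\ell)/\varphi(j)\le C(\ell/j)^{\beta+\varepsilon},\qquad 1\le j\le\ell .$$

### 2.1 The spine and its escape property

The **spine** $Y$ is the Markov chain that jumps from $x$ to $y$ with probability $\mathbf m(x,y)\phi(y)/\phi(x)$ and is otherwise sent to $\dagger$. We mark each step as legitimate or illegitimate by splitting $\mathbf m$ accordingly. Let $\mathbf P_j$ be its law from $j$.

Write $\phi(v)$ for the value of $\phi$ at the type of a particle $v$. Induction on $t$ gives the many-to-one formula
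$$\mathbb E_j\sum_{v\text{ at time }t}\phi(v)\,F(\text{ancestral line of }v)=\phi(j)\,\mathbf E_j[F(Y_0,\dots,Y_t);Y_t\neq\dagger].\tag{2.1}$$
Summing over $t$ extends it to stopping times. In particular,
$$\mathbb P_j(\text{some particle has type}>\ell)\le\frac{\phi(j)}{\inf_{x>\ell}\phi(x)}\le C\,\frac{\phi(j)}{\phi(\ell)} .\tag{2.2}$$
Let $\tau(\ell)$ be the first time at which $Y$ is killed or exceeds $\ell$.

**Proposition 2.1** (Escape). *For all $R>1$ and $\varepsilon>0$, there are $\delta\in(0,1)$, $K$ and $N$ such that*
$$\mathbf P_n\big(\tau(Rn)\le Kb_n,\ \text{and }Y_t>\delta n\text{ for all }t<\tau(Rn)\big)\ge1-\varepsilon\qquad(n\ge N).$$

*Proof.* **Case (b).** Let $L$ be the set of particles that are the first of their ancestral line to have type at most $\delta n$. Apply (2.1) to both $\phi$ and $\phi_1$:
$$\mathbf P_n(Y\text{ visits }[1,\delta n])=\frac{\mathbb E_n\sum_L\phi}{\phi(n)}\le C\delta^{(\gamma-\gamma_1)/2}\,\frac{\mathbb E_n\sum_L\phi_1}{\phi_1(n)}\le C\delta^{(\gamma-\gamma_1)/2}.$$
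Fix $\delta$ making this at most $\varepsilon/2$. For large $n$, each step from $(\delta n,Rn]$ is fatal with probability at least $c/b_n$. It remains to take $K$ large.

**Case (a).** Set $Z_0=Y_0$. Let $Z_r$ be the type reached at the $r$-th illegitimate step, or $\dagger$ if there is no such step. Then $Z$ is a Markov chain, and by (2.1),
$$\mathbf E_n[F(Z_1/n);Z_1\ne\dagger]=\mathbb E_n\sum_i\frac{\phi(\chi(i))}{\phi(n)}F(\chi(i)/n).$$
Let $F\ge0$ be continuous with compact support in $(0,\infty)$. By Assumption 1.2, regular variation and Fatou's lemma, the lower limit of this quantity is at least $E[F(e^{S_1});S_1\ne\dagger]$.

By (a), the upper limit of the total masses is at most $\mathcal M(\gamma)$, which is the total mass of the limit. Hence $\log(Z_1/n)$ converges in law to $S_1$, with $\dagger$ an isolated point. By the Markov property, $(\log(Z_r/n))_{r\le k}$ converges in law to $(S_r)_{r\le k}$ for every $k$.

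Let $\varrho$ be the first $r$ with $Z_r=\dagger$ or $Z_r>Rn$. Since $\gamma$ is admissible, there are $k$ and $\delta_1>0$ such that, for large $n$,
$$\mathbf P_n\big(\varrho\le k,\text{ and }Z_r>\delta_1n\text{ for }r<\varrho\big)\ge1-\varepsilon/2 .\tag{2.3}$$

Cut $Y$ into pieces at its illegitimate steps. Call a piece *bad* if it visits $[1,\delta n]$, or if it makes $\lceil Kb_n\rceil$ legitimate steps and is then at a type at most $Rn$. A particle has only one legitimate lineage. So by (2.1), a piece started from $x\in(\delta_1n,Rn]$ is bad with probability at most
$$\frac{\max_{y\le\delta n}\phi(y)}{\phi(x)}+\frac{\max_{y\le Rn}\phi(y)}{\phi(x)}\,\mathbb P_x(z>Kb_n).$$
The laws of $z/b_x$ under $\mathbb P_x$ are tight. We can therefore choose $\delta<\delta_1$ and $K$ so that this bound is at most $\varepsilon/(2k)$, uniformly in such $x$ and in large $n$.

With probability at least $1-\varepsilon$, the event in (2.3) occurs and none of the first $\varrho$ pieces is bad. Each of these pieces then ends, or exceeds $Rn$, within $\lceil Kb_n\rceil$ steps. Thus $\tau(Rn)\le k\lceil Kb_n\rceil$, and $Y$ stays above $\delta n$ before that time. ∎

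### 2.2 Occupation times, heights and lengths

Let $B_i=[2^i,2^{i+1})$. For $2^i\le\ell$, set $O_{i,\ell}=\#\{t<\tau(\ell):Y_t\in B_i\}$. The next estimate is the key to the proofs.

**Proposition 2.2** (Occupation times). *For every $\varepsilon>0$ there is $c>0$ such that, for all $j$, all $2^i\le \ell$ and all $t\ge0$,*
$$\mathbf P_j(O_{i,\ell}>t)\le\exp\Big(1-c\,(2^i/\ell)^\varepsilon\,\frac{t}{b_{2^i}}\Big).$$
*In particular, $\mathbf E_jO_{i,\ell}\le C(\ell/2^i)^\varepsilon b_{2^i}$.*

*Proof.* Take $\delta,K,N$ from Proposition 2.1, with $R=2$ and success probability at least $2^{-\varepsilon}$. Since there is no trap, there are $t_0$ and $p_0>0$ with the following property. From any type below $N$, the spine is killed or reaches $[N,\infty)$ within $t_0$ steps with probability at least $p_0$.

Start from a type in $B_i$. If it is below $N$, first ask for the event just described. Unless the spine has been killed, it is now at a type $x_0\ge\max(N,2^i)$.

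Run it in stages. Stage $r$ starts from $x_r$ and lasts until the spine is killed or exceeds $2x_r$, at a type which we call $x_{r+1}$. We stop when the spine is killed or when $x_r>\ell$. There are at most $1+\log_2(\ell/2^i)$ stages. By the strong Markov property, the initial event occurs and every stage realises the event of Proposition 2.1 with probability at least
$$p:=p_0\,(2\ell/2^i)^{-\varepsilon}.$$

On this event, a stage with $\delta x_r\ge2^{i+1}$ does not visit $B_i$. There are at most $2+\log_2(1/\delta)$ other stages, and each lasts at most $Kb_{x_r}\le Cb_{2^i}$. Therefore $O_{i,\ell}\le D$, for an integer $D\le Cb_{2^i}$ that does not depend on the starting point in $B_i$.

Now restart at the visits to $B_i$ numbered $1,D+1,2D+1,\dots$. This gives
$$\mathbf P_j(O_{i,\ell}>t)\le(1-p)^{\lfloor t/D\rfloor}\le e^{1-pt/D}.\qquad∎$$

Call a discrete tree **$\ell$-large** if it has a particle of type greater than $\ell$, or if its height exceeds $b_\ell$.

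**Corollary 2.3** (Heights). *For all $j,\ell\ge1$, we have $\mathbb P_j(T_{\rm GW}\text{ is }\ell\text{-large})\le C\phi(j)/\phi(\ell)$.*

*Proof.* By (2.2), we only need to consider ancestral lines with more than $b_\ell$ particles, all of type at most $\ell$. Let $I=\lfloor\log_2\ell\rfloor$ and $w_k=(1-2^{-\alpha/2})2^{-k\alpha/2}$, so that $\sum_{k\ge0} w_k=1$. Such a line has more than $w_kb_\ell$ particles with type in $B_{I-k}$, for some $0\le k\le I$.

The first particle at which this count is exceeded has its type in $B_{I-k}$. By (2.1), the expected number of these first particles is at most
$$C\frac{\phi(j)}{\phi(2^{I-k})}\,\mathbf P_j(O_{I-k,\ell}>w_kb_\ell)\le C\frac{\phi(j)}{\phi(\ell)}\,2^{(\gamma+1)k}\exp(-c\,2^{k\alpha/4}).$$
Here we used Proposition 2.2 with $\varepsilon=\alpha/8$, and $b_\ell/b_{2^{I-k}}\ge c\,2^{7k\alpha/8}$. The right-hand side is summable in $k$. ∎

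**Corollary 2.4** (Small types). *Let $\varpi$ be as in Theorem 1.5. For every $\varepsilon>0$,*
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb P_n\big(\lambda^\varpi(g_{\rm GW}\le\delta n)>\varepsilon\, b_n\varpi(n)\big)=0 .$$

*Proof.* By (2.2), up to a probability that vanishes as $R\to\infty$, we may count only particles whose ancestors all have type at most $Rn$. Put $\varepsilon'=(\theta-\gamma)/8$. By (2.1), Proposition 2.2 and Potter's bounds, the expected weight of those of type at most $\delta n$ is at most
$$\phi(n)\sum_{2^i\le\delta n}\max_{B_i}\frac\varpi\phi\cdot\mathbf E_nO_{i,Rn}\le C_R\,b_n\varpi(n)\sum_{2^i\le\delta n}(2^i/n)^{\theta-\gamma-4\varepsilon'}\le C_R\,b_n\varpi(n)\,\delta^{(\theta-\gamma)/2}.$$
Markov's inequality completes the proof. ∎

### 2.3 Proof of Corollary 1.7

Superharmonicity and (2.1) give $\mathbb E_n\sum_i\phi(\chi(i))\le\phi(n)$, while $\mathcal M(\omega)=1$. So condition (a) holds as soon as $\phi$ is regularly varying with index $\omega$. It remains to prove regular variation when $\phi$ is non-decreasing and $S$ is non-lattice.

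By Helly's theorem, every subsequence has a further subsequence along which $\phi(nx)/\phi(n)$ converges to a non-decreasing $F:(0,\infty)\to[0,\infty]$ at the continuity points of $F$. We have $F\le1$ on $(0,1)$ and $F\ge1$ on $(1,\infty)$.

For almost every $x$, almost surely none of the points $x,x\chi(1),x\chi(2),\dots$ is a discontinuity of $F$. For such $x$, superharmonicity at $\lfloor nx\rfloor$, Assumption 1.2 and Fatou's lemma yield $F(x)\ge\mathbb E\sum_iF(x\chi(i))$. In other words, $G(y)=e^{-\omega y}F(e^y)$ satisfies $G(y)\ge E[G(y+S_1)]$ almost everywhere.

Convolve $G\wedge A$, where $A>0$, with a smooth compactly supported probability density. The result is bounded, continuous and superharmonic for $S$, so it converges along the walk. Being centred and non-lattice, $S$ visits every open set infinitely often, so this function is constant. Thus $G$ is almost everywhere constant, and the bounds on $F$ force $G=1$. Every subsequential limit is therefore $x^\omega$. ∎

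## 3. Invariance principles via finite subtrees

We now prove the three theorems by approximating each tree with finitely many individuals. We use one deterministic fact. Gluing finitely many measured decorated segments is continuous in $\mathbb T_m$ as a function of the gluing points, the measures, and the decorations in Skorokhod's topology [BCR, Section 1.4 and Lemma 6.14].

### 3.1 A coupling, and proof of Theorem 1.4

By Skorokhod's theorem, we can realise Assumption 1.2 as an almost sure convergence $(f^j,\eta^j)\to(X,\eta)$. For $i=1,2,\dots$, give the label $i$ to the unlabelled atom of $\eta^j$ nearest to the $i$-th atom of $\eta$, as long as both exist. Any remaining atoms receive letters from a spare alphabet. By vague convergence, the atom labelled $i$ converges to the $i$-th atom of $\eta$.

Attach an independent copy of this whole coupling to each word $u$ in the enlarged alphabet. Build the limiting family from the copies of $(X,\eta)$. Build the $n$-th discrete tree by letting an individual $u$ of type $j$ use the $j$-th term of its copy. This tree has law $\mathbb P_n$.

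Since $b$ is regularly varying, induction on the generation shows that the following hold almost surely, for every individual $u$ of the limiting family.

- **(C1)** For large $n$, the individual $u$ exists in $\mathtt T_n$. Its rescaled decoration, birth age and type converge to $f_u$, $t_u$ and $\chi(u)$.
- **(C2)** Let $0<\delta<R$. For large $n$, every child of $u$ in $\mathtt T_n$ with rescaled type in $[\delta,R]$ has a label $ui\in\mathbb U$ with $\chi(ui)\in[\delta/2,2R]$.

Let $V\subset\mathbb U$ be a finite set that contains the root and is stable under taking ancestors. Write $\mathtt T^V$ and $\mathtt T_n^V$ for the trees glued from the individuals in $V$. By (C1), $\mathtt T_n^V\to\mathtt T^V$ almost surely.

The *dangling subtrees* are those founded by children of $V$ that are not in $V$. Let $\Delta(V)$ and $\Delta_n(V)$ be the supremum of their heights and decorations, in $\mathtt T$ and $\mathtt T_n$ respectively. Both quantities decrease as $V$ grows.

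**Lemma 3.1.** *For every $\varepsilon>0$, there is a deterministic $V$ with $\limsup_n\mathbb P(\Delta_n(V)>\varepsilon)\le\varepsilon$.*

*Proof.* By (2.2), choose $R>1$ so that a particle of type greater than $Rn$ exists with probability at most $\varepsilon/3$. Choose $\varepsilon'>0$ so that $\ell=\lfloor\varepsilon'n\rfloor$ satisfies $\ell\le\varepsilon n$ and $b_\ell\le\varepsilon b_n$ for large $n$.

Let $L$ be the set of particles of type at most $\delta n$ whose strict ancestors all have types in $(\delta n,Rn]$. By the branching property, Corollary 2.3 and (2.1), some particle of $L$ founds an $\ell$-large tree with probability at most
$$\frac{C\,\mathbb E_n\sum_L\phi}{\phi(\ell)}=C\frac{\phi(n)}{\phi(\ell)}\,\mathbf P_n\big(Y\text{ visits }[1,\delta n]\text{ before }\tau(Rn)\big).$$
By Proposition 2.1, we can choose $\delta$ so that this is at most $\varepsilon/3$ for large $n$.

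In the limiting family, let $V^*$ be the set of $u$ such that $\chi(v)\in[\delta/2,2R]$ for all $v\preceq u$. The expected size of its $k$-th generation is at most
$$(\delta/2)^{-\gamma}\,P\big(e^{S_r}\in[\delta/2,2R]\text{ for all }r\le k\big).$$
This is finite, and it tends to $0$ because $\gamma$ is admissible. So $V^*$ is almost surely finite. Choose $V$ with $\mathbb P(V^*\not\subset V)\le\varepsilon/3$.

Work outside the three exceptional events, with $n$ large. By (C1) and (C2), a child of $V$ in $\mathtt T_n$ belongs to $V^*$, hence to $V$, if it and all its ancestral individuals have rescaled types in $(\delta,R]$. Every dangling subtree is therefore contained in the tree founded by a particle of $L$. This gives $\Delta_n(V)\le\varepsilon$. ∎

*Proof of Theorem 1.4.* By (C1), $\Delta(V)\le\liminf_n\Delta_n(V)$. So $\mathbb P(\Delta(V)>\varepsilon)\le\varepsilon$ for the set $V$ of Lemma 3.1. By monotonicity, $\Delta(V)\to0$ almost surely as $V$ increases to $\mathbb U$.

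The complete space $T$ lies within distance $\Delta(V)$ of the compact set $T^V$, so it is compact. The decoration of $\mathtt T^V$, extended by $0$, is upper semi-continuous and uniformly within $\Delta(V)$ of $g$. Hence $g$ is upper semi-continuous. Finally,
$$d_{\mathbb T}(\mathtt T_n,\mathtt T)\le\Delta_n(V)+d_{\mathbb T}(\mathtt T_n^V,\mathtt T^V)+\Delta(V),$$
so $\mathtt T_n\to\mathtt T$ in probability. ∎

### 3.2 Proof of Theorem 1.5

Put $\nu_n=\lambda^\varpi/(b_n\varpi(n))$. Let $\zeta_\delta:\mathbb R_+\to[0,1]$ be continuous, equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,\infty)$.

On the segment of a fixed individual, $\nu_n$ has density $\varpi(ng_n)/\varpi(n)$ with respect to rescaled length. By (C1), this density converges almost everywhere to $f_u^{\theta-\alpha}$. The convergence is bounded after multiplication by $\zeta_\delta(g_n)$.

When $\Delta_n(V)<\delta/2$, the measure $\zeta_\delta(g_n)\nu_n$ is carried by $T_n^V$, and the same holds in the limit. Lemma 3.1 therefore gives
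$$(\mathtt T_n,\zeta_\delta(g_n)\nu_n)\longrightarrow(\mathtt T,\zeta_\delta(g)\lambda^\theta)\quad\text{in probability.}$$
In particular, the limiting measure is finite.

The discarded discrete mass is at most $\nu_n(g_n<\delta)$. By Corollary 2.4, it is small in probability as $\delta\to0$, uniformly in large $n$. Fatou's lemma gives $\lambda^\theta(g<\delta)\le\liminf_n\nu_n(g_n<\delta)$, so the discarded limiting mass is small as well. Letting $\delta\to0$ proves both claims. ∎

### 3.3 Proof of Theorem 1.6

The condition is necessary because the total mass is continuous on $\mathbb T_m$. Assume that it holds. For $u\in\mathbb U$, let $N_u^n$ be the $\lambda^\varpi/a_n$-mass of the subtree founded by $u$ in $\mathtt T_n$, with $N_u^n=0$ if $u$ is absent. We first show that
$$N_u^n\longrightarrow m_u\quad\text{in probability.}\tag{3.1}$$

Write $\mathbf F$ for the limiting family, and $\mathcal F_k$ for the $\sigma$-field generated by its generations before $k$. Given the couplings attached to words of length less than $k$, the discrete subtrees at generation $k$ are independent Galton–Watson trees. By (C1) and the regular variation of $(a_n)$, their masses converge in conditional law to independent copies of $W$ multiplied by $\chi(u)^\theta$.

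The pairs $(\mathbf F,(N_u^n)_u)$ are therefore tight. In any subsequential limit $(\mathbf F,(N_u)_u)$,
$$(N_u)_{|u|=k}\ \text{ and }\ (m_u)_{|u|=k}\ \text{ have the same conditional law given }\mathcal F_k .$$

Fix $v$ and $k\ge|v|$. Subtrees founded at the same generation overlap only at their roots, so
$$N_v\ge\sum_{u\succeq v,\,|u|=k}N_u .$$
Both sides have the law of $m_v$, so they are equal almost surely. It follows that $\mathbb E[e^{-N_v}\mid\mathcal F_k]=\mathbb E[e^{-m_v}\mid\mathcal F_k]$. Letting $k\to\infty$ gives $\mathbb E[e^{-N_v}\mid\mathbf F]=e^{-m_v}$. Since $e^{-N_v}$ and $e^{-m_v}$ have the same second moment, $N_v=m_v$ almost surely.

Thus $(\mathbf F,N_v^n)\to(\mathbf F,m_v)$ in law. As $m_v$ is a function of $\mathbf F$, this proves (3.1).

Now fix $\varepsilon>0$ and take $V$ from Lemma 3.1. Let $k$ exceed every generation in $V$. Choose a finite $U\subset\mathbb N^k$ such that $\sum_{u\in U}m_u\ge W-\varepsilon$ with probability at least $1-\varepsilon$. Enlarge $V$ by adding the strict ancestors of $U$.

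Equip $\mathtt T_n^V$ with $\sum_{u\in U}N_u^n\delta_{\rho(u)}$, and $\mathtt T^V$ with $\sum_{u\in U}m_u\delta_{\rho(u)}$. By (C1) and (3.1), the former measured tree converges in probability to the latter. Their respective distances to $(\mathtt T_n,\lambda^\varpi/a_n)$ and $(\mathtt T,\mu)$ are at most
$$\Delta_n(V)+N_\varnothing^n-\sum_{u\in U}N_u^n\qquad\text{and}\qquad\Delta(V)+W-\sum_{u\in U}m_u .$$
By (3.1) again, for large $n$ both are at most $3\varepsilon$ outside an event of probability $O(\varepsilon)$. ∎

## 4. Application: $O(2)$-decorated random quadrangulations

Consider rigid loop-decorated quadrangulations with weight $x$ per empty face, $y$ per face crossed by a loop, and $2$ per loop. Let $W^{(p)}$ be the partition function for perimeter $2p$, with $W^{(0)}=1$. Set $h(p)=y^pW^{(p)}$. We work on the non-generic critical line
$$x=\tfrac32\big(y-\tfrac{\pi^2}2y^2\big),\qquad 0\le x\le y/2,\quad y>0 .$$
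We use two results from [ADH, Section 1 and Theorem A].

- **Partition function.** We have $h(p)\sim Cp^{-2}$ if $x=y/2$, and $h(p)\sim Cp^{-2}\log p$ if $x<y/2$.
- **Volume.** The mean number of vertices $\overline V(p)$ is regularly varying with index $2$. The number of vertices divided by $\overline V(p)/\log p$ converges in law to the inverse of a standard exponential variable.

For any peeling algorithm, the half-perimeters met during the exploration form a Galton–Watson tree; see [Bu] and [BCR, Proposition 8.11]. The underlying decomposition is bijective, so it does not depend on the loop weight. A particle of type $p\ge1$ has the following progenies.

| Progeny | Probability |
|---|---|
| $p+1$ | $(x/y)\,h(p+1)/h(p)$ |
| $(p+k,\,k+1)$, with $k\ge0$ | $2y\,h(k+1)h(p+k)/h(p)$ |
| $(p_1,p_2)$, ordered, with $p_1+p_2=p-1$ | $y\,h(p_1)h(p_2)/h(p)$ |

Particles of type $0$ are childless and correspond to the vertices of the map. We leave implicit the shift of all types by one.

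Let $X$ be the positive self-similar Markov process of index $1$ with Lamperti exponent
$$\psi(s)=\frac2\pi\,\mathrm{p.v.}\!\int_{1/2}^\infty\frac{r^s-1}{r^2(r-1)^2}\,dr,$$
and let $\eta=\sum_t\delta_{(t,|\Delta X_t|)}$. This is the cell process of [AD], with signs forgotten. Its tree $\mathtt T_{\rm AD}$ is coded by a Brownian excursion from $0$ to $1$ in the upper half-plane. Its cumulant is $\kappa(s)=2(s-2)\tan(\pi s/2)$ for $1<s<3$ [BCR, Example 3.13], so it is critical at $\omega=2$.

By [AD, Section 5], the derivative martingale converges to twice the duration of the excursion, and this limit is the inverse of a standard exponential variable. Durations add up over sub-excursions, so the limit is a harmonic mass with exponent $2$. Let $\mu$ be its harmonic measure.

**Theorem 4.1** (Scaling limit of $O(2)$ peeling trees). *Start from half-perimeter $n$. Divide distances in the peeling tree by $b_n=1/(\pi y\,n\,h(n))$, labels by $n$, and the counting measure of the vertices by $\overline V(n)/\log n$. Then the tree converges in law in $\mathbb T_m$ to $(\mathtt T_{\rm AD},\mu)$.*

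Here $b_n$ is of order $n$ if $x=y/2$, and of order $n/\log n$ otherwise.

*Proof.* By Corollary 1.7, Theorem 1.6 and the volume asymptotics, it suffices to find a suitable $\phi$ and to check Assumption 1.2. We select a child of largest type, and we set
$$q(k)=2y\,h(|k+1|)+(x/y)\mathbf 1_{k=1},\qquad k\in\mathbb Z .$$
According to the table, the legitimate lineage steps from $p$ to $p+k$ with probability
$$c(p,k)\,q(k)\,h(p+k)/h(p).\tag{4.1}$$
The factor $c(p,k)$ equals $1$, $1/2$ or $0$ according as $k$ is greater than, equal to or less than $-(p+1)/2$. The other child has type $|k+1|$, except that a step $k=1$ may produce no other child.

• **The superharmonic function.** The probabilities (4.1) sum to $1$. Letting $p\to\infty$, dominated convergence gives $\sum_kq(k)=1$. For $p\ge1$ and $j\ge0$, the table also gives
$$\mathbf m(p,j)=\big(q(j-p)+q(-j-p)\mathbf 1_{j\ge1}\big)\,h(j)/h(p).$$
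So $\phi=1/h$ satisfies $\mathbf m\phi(p)=\phi(p)$ for $p\ge1$, and $\mathbf m\phi(0)=0$. It is regularly varying with index $2$. It has no trap, because type $0$ can be reached from every type. In particular, (2.2) holds.

• **The lineage down to a small level.** Let $U$ be the random walk with step law $q$, started from $n$. For $r>0$, both $b_nq([rn,\infty))$ and $b_nq((-\infty,-rn])$ tend to $2/(\pi r)$. Moreover,
$$\frac{b_n}n\sum_{|k+1|\le n}k\,q(k)=\frac{2x/y-1+o(1)}{\pi y\,n^2h(n)}\longrightarrow0 ,$$
whether $x=y/2$ or $x<y/2$. By the stable functional limit theorem [JS, Chapter VII], $U_{\lfloor b_nt\rfloor}/n$ converges to the symmetric Cauchy process $\mathcal C$ started from $1$, with Lévy measure $(2/\pi)r^{-2}dr$.

Fix $\delta\in(0,1)$, and let $\sigma$ be the first time at which the rescaled path is at most $\delta$. By (4.1), the law of the lineage stopped at $\sigma$ has density
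$$\frac{h(U_\sigma)}{h(n)}\prod_{t<\sigma}c(U_t,U_{t+1}-U_t)$$
with respect to that of the stopped walk on $\{\sigma<\infty\}$. When this density is nonzero, $U_\sigma\ge(\delta n-1)/2$. It is therefore bounded uniformly in large $n$.

Almost surely, $\mathcal C$ crosses $\delta$ by a jump and never exactly halves its value. So the density converges, jointly with the stopped path, to
$$\mathcal C_\sigma^{-2}\,\mathbf 1\{\mathcal C_t>\mathcal C_{t-}/2\text{ for all }t\le\sigma\}.$$

Kill $\mathcal C$ at its first jump to less than half its current value. This gives a positive self-similar Markov process with Lamperti exponent
$$\psi^\circ(s)=\frac2\pi\Big(\mathrm{p.v.}\!\int_{1/2}^\infty\frac{r^s-1}{(r-1)^2}\,dr-2\Big),\qquad s<1 .$$
The function $-2\log|1-1/r|-1/r$ is a primitive of $(r^{-2}-1)/(r-1)^2$. Hence $\psi^\circ(-2)=0$ and $\psi^\circ(s-2)=\psi(s)$. The limiting density is thus the Esscher transform that turns the killed process into $X$, up to time $\sigma$.

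The stopped lineage therefore converges to $X$ stopped at $\sigma$. Its reproduction measure converges jointly, because its macroscopic atoms are given by the jumps.

• **Removing the cutoff.** We claim that the expected time spent by a lineage in $B_i$ is at most $Cb_{2^i}$, whatever its starting point. By (2.2), choose $\delta_0$ so that from any type at most $\delta_02^i$, the chance of ever reaching $B_i$ is at most $1/2$.

For large $i$, the previous step shows that a lineage in $B_i$ falls below $\delta_02^i$ within $Kb_{2^i}$ steps with probability at least $1/2$, for a suitable $K$. It then never returns with probability at least $1/2$. This proves the claim for large $i$. Each remaining band has finite expected occupation, since the lineage is almost surely finite.

Consequently, the expected time spent in $[0,\varepsilon n]$ is at most $C\varepsilon^{1/2}b_n$ for large $n$. By (2.2), the particle reached at time $\sigma$ has a descendant of type greater than $\varepsilon n$ with probability $O(\delta/\varepsilon)$. The type just before $\sigma$ is at most $2\delta n+1$.

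Let $\delta\to0$ and then $\varepsilon\to0$. The rescaled duration, decoration and offspring types of the lineage after $\sigma$ become small in probability, uniformly in large $n$. The same holds for $X$, which is absorbed continuously at $0$ in finite time. Assumption 1.2 follows. ∎

## Comments and bibliographical notes

Tilting a branching process by a harmonic function and truncating it below a barrier are classical techniques; see [BK]. Controlling sums along rays through the time spent at each level is the approach of [AHS]. Green function estimates for a spine appear in [ADH], for the cascade of nested loops. What is new in Section 2 is that such estimates follow, uniformly over all types, from the convergence of one lineage and a single superharmonic function.

The cutoff scheme of Section 3 follows [BCR]. The proof of (3.1) is an endogeny argument in the sense of [AB]. The spine in Section 4 is Budd's ricocheted random walk [Bu], with ricochet probability one. Describing the locally largest lineage as a weighted random walk follows [BBCK] and [BCR].

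Two questions remain open. First, [CHQ, Assumption 2.2] allows a cumulant that reaches zero with a strictly negative slope and is infinite afterwards. No exponent is admissible in that case, and our theorems do not cover it. Second, Theorem 1.6 reduces the convergence of the mass measure to that of its total mass. We give no general criterion for the latter at criticality.
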